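\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Cl}[2]{\mathrm{Cl}_{#1}(#2)}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title{On monomial and non-monomial isomorphisms between centers of
integral group rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hertweck proved that isomorphisms between the centers of the integral group
rings of two finite nilpotent groups are monomial. His theorem is extended to
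the case where one group is arbitrary and the other belongs to a class
containing all nilpotent groups, all metabelian groups and all Frobenius groups
of odd order. It is then shown that the theorem fails for solvable groups. For
a group $H$ of order $4608$, the center of $\ZZ H$ has a non-monomial
automorphism. This settles a problem of Berman (Kourovka Notebook, 14.2) in the
negative. Moreover, there are two groups of order $2^{19}3^{2}$ whose integral
group rings have isomorphic centers but whose character tables are different.
\end{abstract}

\section{Introduction}\label{Sec:Intro}

A problem attributed to S.~D.~Berman asks whether every automorphism of the
center of the integral group ring of a finite group permutes the class sums up
to sign (\cite[Problem~14.2]{Kou}, \cite[Problem~41]{Seh}). According to
\cite{Seh}, A.~A.~Bovdi proved this for nilpotent groups of class at most
three. Hertweck \cite{Her} proved it for all nilpotent groups, and we know of
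no later advance. In this paper, the answer is shown to be positive for a
larger class of groups, and negative in general.

We work in the setting of \cite{Her}. All groups are finite, and $\Cl{S}{G}$
denotes the center of the group ring $SG$. An integral domain $S$ of
characteristic zero is \emph{$G$-adapted} if no prime dividing $|G|$ is a unit
of $S$. Given a second group $G'$, an $S$-algebra isomorphism
$\Cl{S}{G}\to\Cl{S}{G'}$ is \emph{monomial} if the image of each class sum is a
class sum times a root of unity. Hertweck's theorem says that all such
isomorphisms are monomial when $G$ and $G'$ are nilpotent and $S$ is
$G$-adapted. We obtain the same conclusion for arbitrary $G'$, and $S$ adapted
to both groups, under a condition on certain inertia groups in the quotients of
$G$ (Theorem~\ref{posthm}). Nilpotent groups, metabelian groups and Frobenius
groups of odd order satisfy this condition. As in \cite{Her}, the proof ascends
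a normal series and uses the fact that the conjugates of a nonzero algebraic
integer cannot all be small. Since our groups may have trivial center, the
induction is started by a block-theoretic argument, and it is continued by
treating all classes in a normal subgroup at once.

Some condition on $G$ is needed. We describe a solvable group $H$ of order
$4608$ for which the interchange of two irreducible characters, of degrees $16$
and $32$, defines an automorphism of $\Cl{\ZZ}{H}$ (Theorem~\ref{autthm}). It
sends a certain class sum $C$ to $zC+2z-2$, where $z$ is a central involution.
This answers Berman's question. It also answers the question raised in
\cite[\S3]{Her} whether isomorphisms of centers preserve character degrees and
heights.

The question which motivated \cite{Her} is whether the ring $\Cl{\ZZ}{G}$
determines the character table of $G$. A non-monomial automorphism does not
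decide this. However, a variant of our automorphism can compensate for the
difference in sign between the Gauss sums of the two types of quadratic forms
on a plane over $\FF_4$. This produces two solvable groups with isomorphic
centers of their integral group rings and different character tables
(Theorem~\ref{tablethm}). The center thus behaves differently from the
character ring, which does determine the character table by a theorem of
Weidman and Saksonov (see \cite{Ban} and the discussion in \cite[\S1]{Her}).

Section~\ref{Sec:Generals} provides the lemmas for the positive result, which
is proved in Section~\ref{Sec:Positive}. The examples occupy
Sections~\ref{Sec:Aut} and~\ref{Sec:Tables}, which can be read independently of
the earlier ones. No machine computation is involved. We use Clifford theory as
in \cite[Chapter~6]{Isa} and basic block theory as in \cite{NT}.

\section{Generalities}\label{Sec:Generals}

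Let $S$ be adapted to both $G$ and $G'$, and let
$\varphi\colon\Cl{S}{G}\to\Cl{S}{G'}$ be an $S$-algebra isomorphism, written on
the right. After extension of scalars, $\varphi$ maps the central primitive
idempotent $e_\chi$ of $\chi\in\Irr(G)$ to some $e_{\chi'}$ with
$\chi'\in\Irr(G')$. The following facts can be found in \cite[\S\S2, 3]{Her}.

\begin{enumerate}
\item[(a)] With respect to the class sums, the matrix entries of $\varphi$ and
$\varphi^{-1}$ are algebraic integers in a cyclotomic field (Saksonov
\cite{Sak}).
\item[(b)] We have $|G|=|G'|$. After composition with a monomial automorphism,
$\varphi$ is \emph{normalized}, that is, it preserves augmentations.
\item[(c)] The isomorphism $\varphi$ is monomial if and only if
$\chi(1)=\chi'(1)$ for all $\chi$. (This is the class sum correspondence of
Berman, Glauberman, Passman and Saksonov; cf.\ \cite{Pas,Sak}.) In that case,
$G$ and $G'$ have the same character table.
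\end{enumerate}

We therefore assume in this section that $\varphi$ is normalized and that $S$
is the ring $R$ of integers of a cyclotomic field containing the $|G|$-th roots
of unity.

For $x\in\Cl{\CC}{G}$, let $\tau(x)$ be the coefficient of $1$ in $x$, and let
$\tau'(x)$ be the coefficient of $1$ in $x\varphi$. Then
\[ \tau(e_\chi)=\chi(1)^2/|G|,\qquad \tau'(e_\chi)=\chi'(1)^2/|G|, \]
so $\varphi$ is monomial if and only if $\tau=\tau'$. We call a normal subgroup
$N$ of $G$ \emph{good} if $\tau$ and $\tau'$ agree on $\Cl{\CC}{G}\cap\CC N$.
This algebra has as a basis the class sums of $G$ lying in $\CC N$. Another
basis is the set $\cE(N)$ of its primitive idempotents, which are the sums
$\sum_{\alpha}e_\alpha$ over the $G$-orbits on $\Irr(N)$.

We write $\widehat X$ for the sum of the elements of a subset $X$ of a group,
and put $(\sum a_gg)^\circ=\sum\bar a_gg^{-1}$. The map $\circ$ is antilinear
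and fixes every $e_\chi$, so it commutes with $\varphi$. For a cyclotomic
number $a$, let $\Av(a)$ be the mean of its Galois conjugates. Our first lemma
is a variant of the use of Kronecker's theorem in \cite[\S2]{Her}.

\begin{lem}\label{norm}
Let $X$ be a union of conjugacy classes of $G$. Then
$\Av\tau'(\widehat X\widehat X^\circ)\ge|X|$. If equality holds, all
coefficients of $\widehat X\varphi$ are $0$ or $1$.
\end{lem}

\begin{proof}
Write $\widehat X\varphi=\sum_{g\in G'}a_gg$. Since $\sum a_g=|X|$, we have
\[ \Av\tau'(\widehat X\widehat X^\circ)-|X|
   =\sum_{g}\Av\bigl(|a_g|^2-\operatorname{Re}a_g\bigr). \]
For $0\ne a\in R$, the conjugates of $|a|^2$ are positive and their product is
an integer, so $\Av|a|^2\ge1$. Hence
\[ 2\Av\bigl(|a|^2-\operatorname{Re}a\bigr)=\Av|a-1|^2+\Av|a|^2-1\ge0, \]
with equality only for $a=1$.
\end{proof}

The next lemma is analogous to the passage to quotients in \cite[\S2]{Her}.

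\begin{lem}\label{quot}
If $N$ is good, then $\widehat N\varphi=\widehat{N'}$ for a normal subgroup
$N'$ of $G'$, and the assignment $e_\chi\mapsto e_{\chi'}$, for
$\chi\in\Irr(G/N)$, defines an isomorphism $\Cl{R}{G/N}\to\Cl{R}{G'/N'}$.
\end{lem}

\begin{proof}
We have $\tau'(\widehat N\widehat N^\circ)=|N|$. By Lemma~\ref{norm},
$\widehat N\varphi=\widehat{N'}$ for a union $N'$ of classes, and $|N'|=|N|$.
As $\widehat{N'}^2=|N|\widehat{N'}$, the set $N'$ is a subgroup. The elements
$x\in\Cl{R}{G}$ with $x\widehat N=|N|x$ are those whose coefficients are
constant on the cosets of $N$, and the natural map takes them bijectively onto
$|N|\Cl{R}{G/N}$. The same holds for $G'$. So the isomorphism
$\Cl{\CC}{G/N}\to\Cl{\CC}{G'/N'}$ induced by $\varphi$ maps $|N|\Cl{R}{G/N}$
onto $|N|\Cl{R}{G'/N'}$.
\end{proof}

The following two lemmas supply the start and the step of our induction.

\begin{lem}\label{start}
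Let $B$ be an abelian normal subgroup of $G$. Suppose that for each prime $p$,
the centralizer in $G$ of the Sylow $p$-subgroup $B_p$ of $B$ has index prime
to $p$. Then $B$ is good.
\end{lem}

\begin{proof}
Let $e\in\cE(B)$ belong to the orbit of $\lambda\in\Irr(B)$, and let $n$ be the
length of this orbit. Then $x=|B|e$ lies in $\Cl{R}{G}$, and $\tau(x)=n$. We
show that the positive rational number $\tau'(x)/n=\tau'(e)/\tau(e)$ is an
integer. This suffices, since the $\tau(e)$ and the $\tau'(e)$ both sum to $1$
over $\cE(B)$.

Fix a prime $p$, let $p^a$ be the $p$-part of $|G|$, and let $\cO$ be the
completion of $R$ at a prime above $p$. Let $b$ be a block idempotent of
$\cO G$, of defect $d$. Then $b'=b\varphi$ is a block idempotent of $\cO G'$,
of defect $d'$ say. Choose $\chi'$ of height zero in $b'$, and $g'$ in a defect
class of $b'$. This class has defect $d'$, and the central character of $\chi'$
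takes a unit value on its sum. So $\chi'(g')$ is a unit of $\cO$, and one
coefficient of $e_{\chi'}$ is $p^{-d'}$ times a unit. On the other hand
$p^de_\chi\in\cO G$, whence $p^de_{\chi'}\in\cO G'$. Thus $d'\le d$. Since $b'$
is a relative trace from a defect group, the coefficient of $1$ in any central
element of $\cO G'b'$ is divisible by $p^{a-d'}$. Consequently
\[ \tau'(xb)\in p^{a-d}\cO. \]

Suppose that $xb\ne0$. Let $\lambda_0$ be the restriction of $\lambda$ to the
Hall $p'$-subgroup of $B$. One character of $b$ lies over $\lambda_0$, so all
of them do, and their degrees are divisible by the length of the orbit of
$\lambda_0$. By the hypothesis on $B_p$, this length has the same $p$-part as
$n$. Therefore $p^{a-d}\in n\cO$. Summation over $b$ gives $\tau'(x)\in n\cO$,
and this holds for every $p$.
\end{proof}

\begin{lem}\label{step}
Let $N\le M$ be normal subgroups of $G$, with $N$ good and
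$\tau'(\widehat M)=1$. Suppose that for each $f\in\cE(N)$, the idempotents
$e\in\cE(M)$ with $ef=e$ either all satisfy $\tau'(e)=\tau(e)$ or all have the
same value $\tau(e)$. Then $M$ is good.
\end{lem}

\begin{proof}
Let $C$ run over the class sums of $G$ in $\CC M$, and write $|C|$ for the
length of the class. The elements $C/\sqrt{|C|}$ form an orthonormal basis of
$\Cl{\CC}{G}\cap\CC M$ for the hermitian form $\tau(xy^\circ)$, and so do the
elements $e/\sqrt{\tau(e)}$ with $e\in\cE(M)$. The sum $\sum vv^\circ$ over an
orthonormal basis does not depend on the basis. Applying $\tau'$ to it, we get
\[ \sum_C\frac{\tau'(CC^\circ)}{|C|}
   =\sum_{e\in\cE(M)}\frac{\tau'(e)}{\tau(e)}. \]
For $f\in\cE(N)$, the terms on the right with $ef=e$ have mean $1$. This is
obvious in the first case of the hypothesis, and follows from
$\tau'(f)=\tau(f)$ in the second. So the right-hand side is $|\cE(M)|$, which
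is the number of terms on the left. Now apply $\Av$. By Lemma~\ref{norm}, each
$C\varphi$ has coefficients $0$ and $1$ only, so $\tau'(C)\ge0$. As
$\sum_C\tau'(C)=\tau'(\widehat M)=1=\tau'(1)$, we conclude that $\tau'(C)=0$
for $C\ne1$.
\end{proof}

\section{Metabelian and related groups}\label{Sec:Positive}

We say that $G$ has \emph{property} (F) if, for every quotient $\bar G$ of $G$
and every faithful $\chi\in\Irr(\bar G)$, the inertia group of each irreducible
constituent of the restriction of $\chi$ to the socle of $\bar G$ is the
Fitting subgroup $\mathrm F(\bar G)$. This property passes to quotients.

\begin{lem}\label{classes}
The following groups have property {\rm(F)}:
\begin{enumerate}
\item[\rm(i)] abelian-by-nilpotent groups with nilpotent commutator subgroup,
in particular nilpotent groups and metabelian groups;
\item[\rm(ii)] Frobenius groups whose complement has property {\rm(F)}, in
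particular Frobenius groups of odd order.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The class is closed under quotients, so it is enough to consider a faithful
$\chi\in\Irr(G)$. Let $I$ be the inertia group of a constituent of $\chi$ on
the socle. As $G$ is solvable, the socle is central in $\mathrm F(G)$. Hence
$[G,G]\le\mathrm F(G)\le I$, so $I$ is normal and fixes all the constituents.
These are linear and $\chi$ is faithful, so $I$ centralizes the socle.

Let $A$ be an abelian normal subgroup with $G/A$ nilpotent. Let $Q$ be a Sylow
$q$-subgroup of $I$, and $A_0$ the Hall $q'$-subgroup of $A$. Then $QA$ is
normal in $G$, and hence so is $[A_0,Q]=[A_0,QA]$. By coprime action, $Q$ has
no nontrivial fixed point on $[A_0,Q]$. So this subgroup meets the socle
trivially and is itself trivial. Thus $QA=Q\times A_0$, and $Q$ is normal in
$G$. It follows that $I=\mathrm F(G)$.

(ii) A quotient of such a group is a Frobenius group or a quotient of the
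complement. In a Frobenius group, the kernel is the Fitting subgroup, its
center contains the socle, and a complement permutes the nontrivial characters
of the socle semiregularly. Finally, a Frobenius complement of odd order has
cyclic Sylow subgroups, so it is metabelian.
\end{proof}

\begin{thm}\label{posthm}
Let $G$ be a finite group with property {\rm(F)}, let $G'$ be any finite group,
and let $S$ be adapted to both. Then every $S$-algebra isomorphism
$\Cl{S}{G}\to\Cl{S}{G'}$ is monomial and preserves the character degrees.
\end{thm}

\begin{proof}
We may work in the setting of Section~\ref{Sec:Generals}. We prove that
$\tau=\tau'$ by induction on $|G|$, and assume $G\ne1$.

Let $V$ be a minimal normal subgroup of $G$. Choose a normal subgroup $K$
maximal subject to $K\cap V=1$, and put $\bar G=G/K$. The image $\bar V$ of $V$
is the only minimal normal subgroup of $\bar G$. So each nontrivial irreducible
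character of $\bar V$ lies under a faithful irreducible character of $\bar G$,
and has inertia group $\mathrm F(\bar G)$. In particular
$\bar V\le\mathrm F(\bar G)$, so that $\bar V$ is an abelian $p$-group, central
in $\mathrm F(\bar G)$. Moreover $|\bar G:\mathrm F(\bar G)|$ divides $|V|-1$.
Hence $|G:\mathrm C_G(V)|$ is prime to $p$.

It follows that the socle $B$ of $G$ is a central subgroup of $F=\mathrm F(G)$
and that, by Lemma~\ref{start}, $B$ is good. So all minimal normal subgroups
are good. By Lemma~\ref{quot} and induction,
\begin{equation}\label{nonfaithful}
\tau'(e_\chi)=\tau(e_\chi)\quad\text{for every non-faithful }\chi\in\Irr(G).
\end{equation}

Let $M/N$ be a chief factor of $G$ with $B\le N<M\le F$ and $N$ good. We check
the hypotheses of Lemma~\ref{step}. By \eqref{nonfaithful},
$\tau'(\widehat M)=1$. Let $f\in\cE(N)$ belong to the orbit of
$\psi\in\Irr(N)$. If no faithful irreducible character of $G$ lies over $\psi$,
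then \eqref{nonfaithful} gives $\tau'(e)=\tau(e)$ for all $e\in\cE(M)$ with
$ef=e$. Otherwise $\psi|_B$ is a multiple of a linear character with inertia
group $F$, so each $\alpha\in\Irr(M)$ over $\psi$ has its inertia group inside
$F$. As $M/N$ is abelian, any two such $\alpha$ differ by a factor from
$\Irr(M/N)$, and $F$ fixes this factor because it centralizes $M/N$. So all
these $\alpha$ have the same degree and the same inertia group $I$, and
$\tau(e)=|G:I|\alpha(1)^2/|M|$ is the same for all $e$ with $ef=e$. Thus $M$ is
good. Ascending a chief series, we find that $F$ is good.

Finally, let $\chi\in\Irr(G)$ be faithful. By property (F), an irreducible
constituent of $\chi|_F$ has inertia group $F$, so it induces $\chi$. Hence
$e_\chi\in\CC F$, and $\tau'(e_\chi)=\tau(e_\chi)$.
\end{proof}

\begin{rem}
If $G'$ is nilpotent, it suffices to assume that $S$ is $G$-adapted, so the
theorem contains that of \cite{Her}. Indeed, $SG$ then has no nontrivial
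central idempotent, because the coefficient of $1$ in such an idempotent would
be a fraction $m/|G|$ with $0<m<|G|$. If a prime divisor $q$ of $|G'|$ were a
unit of $S$, the Sylow $q$-subgroup of $G'$ would yield such an idempotent in
$SG'$.
\end{rem}

Since the character table determines the multiplication of class sums, we
obtain:

\begin{cor}
Let $G$ be nilpotent, metabelian, or a Frobenius group of odd order. Then a
finite group $G'$ has the same character table as $G$ if and only if the rings
$\Cl{\ZZ}{G}$ and $\Cl{\ZZ}{G'}$ are isomorphic.
\end{cor}

\section{A non-monomial automorphism}\label{Sec:Aut}

Let $Z$ be an elementary abelian $2$-group, and fix $1\ne z\in Z$. (We shall
need $|Z|=2$ and $|Z|=4$.) Put $U=Z\times Z$, and identify $Z$ with the
diagonal of $U$. Let $L=\SL_2(3)$, let
$d=\operatorname{diag}(1,-1)\in\GL_2(3)$, and let
\[ D=\langle s,t\mid s^2=t^2=(st)^8=1\rangle \]
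be dihedral of order $16$. We let $D$ act on $L\times L\times U$ as follows.
The element $s$ interchanges the two copies of $L$, and also the two factors of
$U$. The element $t$ conjugates the second copy of $L$ by $d$, and centralizes
the first copy and $U$. In
\[ \tilde H=(L\times L\times U)\rtimes D \]
the four involutions $(-1,1)$, $(1,-1)$, $z$ and $(st)^4$ are central. Let $H$
be the quotient of $\tilde H$ by the subgroup of order $8$ generated by their
pairwise products. Then
\[ |H|=1152\,|Z|^2 . \]
The groups $U$ and $D$ and each copy of $L$ embed in $H$, and all four
involutions become $z$. Let $N$ be the image of $L\times L$, of order $288$,
and put
\[ M=NU,\qquad H_1=M\langle t,t^s\rangle . \]
Then $H/M$ is dihedral of order $8$, and $H_1$ has index $2$ in $H$. The group
$H_1$ centralizes $U$ and acts on $N$ as $\GL_2(3)\times\GL_2(3)$ does. Note
that $u\mapsto uu^s$ maps $U$ onto $Z$. Therefore
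\begin{equation}\label{moved}
\eta^s\ne\eta\quad\text{for each $\eta\in\Irr(U)$ which is nontrivial on $Z$.}
\end{equation}

An irreducible character $\chi$ of a subgroup containing $z$ will be called
\emph{odd} if $\chi(z)=-\chi(1)$. The odd characters of $L$ are $\rho$,
$\rho\mu$ and $\rho\bar\mu$, where $\mu$ is linear of order $3$, and $\rho$ has
degree $2$ and value $-1$ on the elements of order $3$. Conjugation by $d$
fixes $\rho$ and inverts $\mu$. We fix an extension of $\rho$ to $\GL_2(3)$,
also written $\rho$. Then $\rho\times\rho$ extends to the quotient
$\GL_2(3)\wr C_2$ of $\tilde H$, giving a character $\Pi$ of $\tilde H$ of
degree $4$.

The odd characters of $M$ are
\[ [i,j,\eta]=\rho\mu^i\times\rho\mu^j\times\eta
   \qquad(i,j\in\ZZ/3,\ \eta\in\Irr(U),\ \eta(z)=-1). \]

\begin{lem}\label{odd}
For each odd $\eta\in\Irr(U)$, there is a unique $\chi_\eta\in\Irr(H)$ over
$[0,0,\eta]$ and a unique $\psi_\eta\in\Irr(H)$ over $[1,1,\eta]$. They have
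degrees $16$ and $32$, respectively, and vanish outside $M$. Both families are
parametrized by the pairs $\{\eta,\eta^s\}$. Every other odd character of $H$
has degree $16$ and is induced from an extension of some $[1,0,\eta]$ to
$M\langle t\rangle$.
\end{lem}

\begin{proof}
The elements $t$, $t^s$ and $s$ send $[i,j,\eta]$ to $[i,-j,\eta]$,
$[-i,j,\eta]$ and $[j,i,\eta^s]$. So each orbit contains some $[0,0,\eta]$,
$[1,1,\eta]$ or $[1,0,\eta]$. By \eqref{moved}, the respective inertia groups
are $H_1$, $M$ and $M\langle t\rangle$. In the last two cases, the assertions
follow from Clifford's correspondence.

For the first case, note that $\langle t,t^s\rangle$ is dihedral of order $8$
with center $\langle(st)^4\rangle$. Let $\zeta$ be its irreducible character of
degree $2$, which vanishes off the center. Consider the character
$\Pi\cdot(\eta\times\zeta)$ of
$(L\times L)\rtimes(U\times\langle t,t^s\rangle)$. All four central involutions
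act as $-1$, so it is a character of $H_1$. It vanishes outside $M$ and
restricts to $2[0,0,\eta]$ on $M$. As $|H_1:M|=4$, it is irreducible, and it is
the only irreducible character of $H_1$ over $[0,0,\eta]$. Induction to $H$
gives $\chi_\eta$.
\end{proof}

Let $\theta$ be the automorphism of $\Cl{\CC}{H}$ which interchanges
$e_{\chi_\eta}$ and $e_{\psi_\eta}$ for every $\eta$ and fixes the other
primitive idempotents. Let $A_1$ and $A_2$ be the sums of the eight elements of
order $3$ in the first and the second copy of $L$. For $u\in U$, let $S_u$ be
its class sum in $H$, which is $u$ or $u+u^s$, and put
\[ B_u=uA_1+u^sA_2,\qquad e=\tfrac12(1-z). \]

\begin{lem}\label{theta}
The automorphism $\theta$ fixes each class sum $C$ of $H$ which lies outside
$\ZZ M$ or satisfies $zC=C$. Every other class sum is of the form $S_u$, $B_u$
or $S_uA_1A_2$ with $u\in U$. Writing $c=uu^s\in Z$, we have
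\begin{align}
S_u\theta&=S_u,\label{th0}\\
B_u\theta&=(1-e-ec)B_u-(1-z)(u+u^s),\label{th1}\\
(S_uA_1A_2)\theta&=S_u\bigl(A_1A_2+(1-z)(2+A_1+A_2)\bigr).\label{th2}
\end{align}
If $c\in\langle z\rangle$, these three images lie in $\ZZ H$.
\end{lem}

\begin{proof}
The first statement holds because all $\chi_\eta$ and $\psi_\eta$ vanish on the
classes concerned. Consider an element $m=(l_1,l_2)u$ of $M$. If some $l_i$ has
order $4$, then $m$ is conjugate to $zm$. Otherwise we may move signs into $u$
and assume that each $l_i$ has order $1$ or $3$. Since the elements of order
$3$ of $L$ are conjugate in $\GL_2(3)$, this gives the stated list.

Write one of the listed class sums as $C=P(A_1,A_2)$, where $P$ is a polynomial
over $\ZZ U$. The elements $A_1$, $A_2$ are central in $\CC M$. In the
representation affording $[i,j,\eta]$ they act as the scalars $a_i$, $a_j$,
where
\[ a_0=8\cdot(-1)/2=-4,\qquad
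   a_{\pm1}=4(-\omega-\bar\omega)/2=2 \]
and $\omega$ is a primitive cube root of unity. The substitution
$(x,y)\mapsto(-2-y,-2-x)$ interchanges $(-4,-4)$ with $(2,2)$, and fixes
$(-4,2)$ and $(2,-4)$. Hence
\[ C\theta=(1-e)P(A_1,A_2)+eP(-2-A_2,-2-A_1), \]
because by Lemma~\ref{odd} both sides act as the same scalar in each
irreducible representation of $H$. Expanding, and using
$u^sA_1+uA_2=cB_u$, we get \eqref{th0}--\eqref{th2}. Finally, $1-e-ec$ equals
$z$ for $c=1$, and equals $1$ for $c=z$.
\end{proof}

\begin{thm}\label{autthm}
For $|Z|=2$, the group $H$ is solvable of order $4608$, and $\theta$ restricts
to an augmentation preserving ring automorphism of $\Cl{\ZZ}{H}$ which is not
monomial. It interchanges two irreducible characters of degrees $16$ and $32$,
and fixes all others.
\end{thm}

\begin{proof}
Here $Z=\langle z\rangle$, so $\theta$ maps $\Cl{\ZZ}{H}$ into itself by
Lemma~\ref{theta}. It is onto since $\theta^2=1$. There is only one pair
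$\{\eta,\eta^s\}$, and the principal character is fixed. By \eqref{th1}, the
class sum $A_1+A_2$ has image $z(A_1+A_2)+2z-2$.
\end{proof}

\begin{rem}
The solvable group $H$ has no nontrivial normal subgroup of odd order, so it
has only one $2$-block. Thus an automorphism of the center of a block over the
$2$-adic integers can interchange characters of different heights, here $4$ and
$5$. The Fitting subgroup of $H$ is a $2$-group with quotient $S_3\wr C_2$, so
$H$ has Fitting length three. We do not know whether there is an example of
Fitting length two.
\end{rem}

\section{Groups with different character tables}\label{Sec:Tables}

We keep the notation of Section~\ref{Sec:Aut}, now with $|Z|=4$, so that
$|H|=2^{11}3^2$. Let $X=\FF_2^2$ and $x_0=(1,0)\in X$. There is a homomorphism
$\delta$ from $H$ onto $X$ with
\[ \delta(N)=0,\qquad\delta(s)=0,\qquad\delta(t)=(0,1),\qquad
   \delta(u)=\begin{cases}0&\text{if }uu^s\in\langle z\rangle,\\
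   x_0&\text{otherwise}\end{cases}\quad(u\in U). \]
Its kernel contains $Z$. An element of $\CC H$ is said to be of \emph{type} $x$
if it is supported on $\delta^{-1}(x)$. By Lemma~\ref{theta}, $\theta$
preserves types and fixes the elements of $Z$. It is no longer integral, but
the failure is confined to one type. Put
\[ e_Z=\tfrac14\widehat Z,\qquad w=2e_Z-1 . \]
For a class sum $C$ of $H$, let $C^\sharp=w\cdot(C\theta)$ if $C$ has type
$x_0$, and let $C^\sharp=C\theta$ otherwise.

\begin{lem}\label{sharp}
The element $C^\sharp$ lies in $\Cl{\ZZ}{H}$, has the same type as $C$, and
satisfies $C^\sharp e_Z=Ce_Z$.
\end{lem}

\begin{proof}
The last two assertions are clear, since $\theta$ moves only odd characters and
$we_Z=e_Z$. Integrality for types other than $x_0$ is contained in
Lemma~\ref{theta}. So let $C$ have type $x_0$.

If $y\in\ZZ H$ is unchanged by multiplication with some nontrivial element of
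$Z$, then $2e_Zy$, and hence $wy$, lies in $\ZZ H$. If $C$ lies outside
$\ZZ M$, its class meets neither $Mt$ nor $Mt^s$, so all odd characters vanish
on it by Lemma~\ref{odd}. Then $zC=C$. The observation therefore applies to
$y=C\theta$ when $C$ lies outside $\ZZ M$ or $zC=C$. It also applies when $C$
is $S_u$ or $S_uA_1A_2$, since then $S_u=u(1+c)$ with $c=uu^s\ne1$.

There remains $C=B_u$ with $c\notin\langle z\rangle$. Here
$1-e-ec=\frac12(1+z-c+zc)=cw$. As $w^2=1$ and $w(1-z)=-(1-z)$, formula
\eqref{th1} gives $C^\sharp=cB_u+(1-z)(u+u^s)$.
\end{proof}

We next introduce two extensions of a Heisenberg group over $\FF_4$. Identify
each of $Z$ and $X$ with the additive group of $\FF_4$. Let $V=\FF_4^2$, choose
$\gamma\in\FF_4\setminus\FF_2$, and consider the quadratic forms
\[ q^+(v)=v_1v_2,\qquad q^-(v)=v_1^2+v_1v_2+\gamma v_2^2 . \]
They have the same nondegenerate polar form $b$. Fix a sign and write
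$q=q^\pm$. Let $E$ be the additive group of the functions $xq+\ell+c$ from $V$
to $\FF_4$, where $x\in X$, $c\in Z$ and $\ell$ is $\FF_4$-linear. The group
$V$ acts on $E$ by translation of the argument; the translate of $xq$ by $v$ is
\begin{equation}\label{translate}
xq+xb(\,\cdot\,,v)+xq(v).
\end{equation}
Put $\Gamma^\pm=E\rtimes V$. This group has order $2^{12}$, and the constant
functions form a central subgroup $Z$. The coefficient of $q$ defines a
homomorphism $\delta\colon\Gamma^\pm\to X$, whose kernel we call $\Gamma_0$.
Let $K_x$ be the set of translates of $xq$. It is a conjugacy class of
$\Gamma^\pm$ and a single $\Gamma_0$-orbit. We have $|K_0|=1$, and $|K_x|=16$
for $x\ne0$. By \eqref{translate}, $K_x$ maps injectively into $\Gamma^\pm/Z$,
and neither the group $\Gamma^\pm/Z$ nor the image of $K_x$ in it depends on
the sign.

\begin{lem}\label{gamma}
Let $g\in\Gamma^\pm$ and $x=\delta(g)$. If $g\notin K_xZ$, then $g$ is
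$\Gamma_0$-conjugate to every element of $gZ$. For each nontrivial
$\lambda\in\Irr(Z)$, there is a character $W_\lambda$ of $\Gamma^\pm$ of degree
$16$ over $\lambda$ which is irreducible on $\Gamma_0$, vanishes outside the
sets $K_xZ$, and has the value $\pm4$ on $K_x$ for $x\ne0$.
\end{lem}

\begin{proof}
If $g$ has $V$-component $v\ne0$, its commutators with the linear forms $\ell$
are the constants $\ell(v)$, which exhaust $Z$. If $g\in E$ and $x\neq0$, then
$g\in K_xZ$ by \eqref{translate}. If $g=\ell+c$ with $\ell\ne0$, its translates
exhaust $gZ$. This proves the first statement.

Let $W_\lambda$ be induced from the character $f\mapsto\lambda(f(0))$ of $E$.
Then $W_\lambda(f)=\sum_{v\in V}\lambda(f(v))$ for $f\in E$. The vanishing
follows from the first statement. In particular $W_\lambda$ vanishes on
$\Gamma_0\setminus Z$, and as $|\Gamma_0:Z|=16^2$, it is irreducible on
$\Gamma_0$. The form $q^+$ takes the value $0$ seven times and each other value
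three times, while $q^-$ takes the value $0$ once and each other value five
times. So for $x\ne0$, the value $W_\lambda(xq)$ is $7-3=4$ in the first case
and $1-5=-4$ in the second.
\end{proof}

The two groups we are after are
\[ G^\pm=\{(h,g)\in H\times\Gamma^\pm:\delta(h)=\delta(g)\}\big/
   \{(c,c):c\in Z\}. \]
They are solvable of order $2^{19}3^2$ and contain $Z$ as a central subgroup.
The quotient $\bar G=G^\pm/Z$ is the same subgroup of $H/Z\times\Gamma^\pm/Z$
for both signs. By Lemma~\ref{gamma}, the restriction of $W_\lambda$ is the
only irreducible character of $\Gamma_0$ over $\lambda\ne1$. So by Gallagher's
theorem \cite[(6.17)]{Isa}, the irreducible characters of $G^\pm$ over
$\lambda$ are, without repetition, the characters
\[ \beta W_\lambda\colon(h,g)\mapsto\beta(h)W_\lambda(g)
   \qquad(\beta\in\Irr(H)\text{ over }\lambda). \]

\begin{lem}\label{iso}
The rings $\Cl{\ZZ}{G^+}$ and $\Cl{\ZZ}{G^-}$ are isomorphic.
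\end{lem}

\begin{proof}
Matching $e_{\beta W_\lambda}$ with $e_\beta$, we identify both
$\Cl{\CC}{G^+}$ and $\Cl{\CC}{G^-}$ with
\[ \mathcal A=\Cl{\CC}{\bar G}\times\Cl{\CC}{H}(1-e_Z). \]
By Lemma~\ref{gamma}, the classes of $G^\pm$ are of two kinds. Those of the
first kind consist of elements $(h,g)$ with $g$ in no $K_xZ$, and are full
preimages of classes of $\bar G$. Their sums are elements $(4\bar C,0)$ of
$\mathcal A$, and the same class sums $\bar C$ of $\bar G$ occur for both
signs.

A class of the second kind is the bijective image of the product of $K_x$ with
a class of $H$ in $\delta^{-1}(x)$. Let $C$ be the sum of the latter class.
Evaluating central characters, we see that the class sum in $G^\pm$ is
\[ J^\pm(C)=\bigl(j(C),\ \sigma_x^\pm\,C(1-e_Z)\bigr),\qquad
   \sigma_0^\pm=1,\quad\sigma_x^\pm=\pm4\quad(x\ne0), \]
where $j(C)$ is the image of $C\otimes\widehat{K_x}$ in $\ZZ\bar G$. Extend $j$
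and $J^\pm$ linearly. Then $j(y)$ does not depend on the sign, and it depends
on $y$ only through $ye_Z$.

Let $\kappa$ be the character $(x_1,x_2)\mapsto(-1)^{x_2}$ of $X$.
Multiplication of the elements of type $x$ by $\kappa(x)$ is an automorphism of
$\Cl{\CC}{H}$ which fixes $e_Z$ and commutes with $\theta$. Let $\Phi$ act as
the identity on the first factor of $\mathcal A$, and as the composite of these
two automorphisms on the second. Then $\Phi$ is an automorphism of $\mathcal A$
with $\Phi^2=1$, and it fixes the class sums of the first kind. We have
$\kappa(x)\sigma_x^\pm=\sigma_x^\mp$ for $x\ne x_0$, while
$\kappa(x_0)\sigma_{x_0}^\pm=-\sigma_{x_0}^\mp$. Since $w(1-e_Z)=-(1-e_Z)$,
Lemma~\ref{sharp} shows that
\[ J^\pm(C)\Phi=J^\mp(C^\sharp)\in\Cl{\ZZ}{G^\mp} \]
for every class sum $C$ of $H$. So $\Phi$ interchanges $\Cl{\ZZ}{G^+}$ and
$\Cl{\ZZ}{G^-}$.
\end{proof}

We shall distinguish the character tables by the multiplicity of the principal
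character in products of three irreducible characters. The calculation takes
place in $H$.

\begin{lem}\label{triple}
Let $\beta_1,\beta_2,\beta_3\in\Irr(H)$ lie over the three distinct nontrivial
characters $\lambda_1,\lambda_2,\lambda_3$ of $Z$, where $\lambda_3(z)=1$.
Suppose that $\beta_3(1)=4$, and that neither $\beta_1$ nor $\beta_2$ is one of
the $\chi_\eta$, $\psi_\eta$. Then the function
\begin{equation}\label{ndef}
n(x)=\frac1{|H|}\sum_{\delta(h)=x}\beta_1(h)\beta_2(h)\beta_3(h)
\qquad(x\in X)
\end{equation}
is either zero or $\frac14\xi$ for some $\xi\in\Irr(X)$. There is such a triple
with $n(x)=\frac14$ for all $x$.
\end{lem}

\begin{proof}
We first describe the characters. Let $T=U\times\langle t\rangle$, an
elementary abelian subgroup of $H$ of order $32$. The preimage of
$NT=M\langle t\rangle$ in $\tilde H$ is
$(L\times L)\rtimes(U\times\langle t,(st)^4\rangle)$. For $\nu\in\Irr(T)$, it
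has the linear character $(l_1,l_2)y\mapsto\mu(l_1)\nu(y)$, where $\nu$ is
evaluated on the image of $y$ in $T$. Let $\pi_\nu$ be the character of
$\tilde H$ induced from it. Using the transversal $1,t^s,s,st^s$ we find, for
$u\in U$,
\begin{align*}
\pi_\nu((l_1,l_2)u)&=\nu(u)\bigl(r_1+\nu(uu^s)r_2\bigr),
  \qquad r_i=\mu(l_i)+\bar\mu(l_i),\\
\pi_\nu((l_1,l_2)ut)&=\nu(ut)\bigl(\mu(l_1)+\nu(z)\bar\mu(l_1)\bigr),
\end{align*}
and $\pi_\nu$ vanishes outside the preimage of $M\cup Mt\cup Mt^s$.

By Lemma~\ref{odd}, the odd characters of $H$ other than the $\chi_\eta$ and
$\psi_\eta$ are precisely the $\Pi\pi_\nu$ with $\nu(z)=-1$. (The two values of
$\nu(t)$ give the two extensions of $[1,0,\nu|_U]$.) By \eqref{moved}, the
irreducible characters of degree $4$ over $\lambda_3$ are those induced from
the irreducible characters of degree $2$ of
\[ H_1/\langle z\rangle\cong S_4\times S_4\times U/\langle z\rangle \]
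over $\lambda_3$. After conjugation by $s$ if necessary, such a character is
nonlinear on the first $S_4$. So the characters of degree $4$ in question are
precisely the $\pi_\nu$ with $\nu|_Z=\lambda_3$. Hence
\[ \beta_1\beta_2\beta_3=\Pi^2\pi_{\nu_1}\pi_{\nu_2}\pi_{\nu_3},
   \qquad\nu_i|_Z=\lambda_i, \]
and every such choice of the $\nu_i$ occurs. Put $\nu=\nu_1\nu_2\nu_3$.

We compute the mean of this product on the cosets of $N$. Let $Q$ be the
quaternion subgroup of $L$. The $\pi_{\nu_i}$ are constant on the cosets of
$Q\times Q$. In the tensor square of the representation affording $\rho$, the
fixed space of $Q$ is the exterior square. So the mean of $\rho^2$ on a coset
$Qg$ in $\GL_2(3)$ is $(\det\rho)(g)$, which is $1$ for $g\in L$ and $-1$ for
$g\in Ld$. In taking means, we may thus replace $\Pi^2$ by $1$ on $Nu$ and by
$-1$ on $Nut$.

The functions $r_i$ and $r_i^3$ have means $0$ and $2$ on $L$, and
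$\lambda_1\lambda_2\lambda_3=1$. So only $r_1^3+r_2^3$ contributes to the mean
on $Nu$, which is $4\nu(u)$. The function $(\mu-\bar\mu)^2(\mu+\bar\mu)$ has
mean $2$ on $L$. So the mean on $Nut$, and on its conjugate $(Nut)^s$, is
$-2\nu(ut)$. On all other cosets the product vanishes.

Now $|H:N|=64$, and each fiber of $\delta$ on $NT$ consists of four cosets of
$N$. If $\nu$ is nontrivial on $T\cap\ker\delta$, then $n=0$. Otherwise
$\nu=\nu_0\circ\delta$ with $\nu_0\in\Irr(X)$, and we obtain
$n=\frac14\kappa\nu_0$, where $\kappa(x_1,x_2)=(-1)^{x_2}$ as before. For the
last assertion, choose $\nu_3=\nu_1\nu_2\cdot(\kappa\circ\delta)$.
\end{proof}

\begin{thm}\label{tablethm}
The solvable groups $G^+$ and $G^-$ of order $2^{19}3^2$ satisfy
$\Cl{\ZZ}{G^+}\cong\Cl{\ZZ}{G^-}$, but no permutation of rows and columns
transforms the character table of one into that of the other.
\end{thm}

\begin{proof}
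The first assertion is Lemma~\ref{iso}. For a triple $(\chi_1,\chi_2,\chi_3)$
of irreducible characters, let $m$ be the multiplicity of the principal
character in $\chi_1\chi_2\chi_3$. The number of triples with
\[ \chi_3(1)=64\quad\text{and}\quad m=7 \]
is an invariant of the character table. We show that it is larger for $G^+$
than for $G^-$. The irreducible characters of the two groups have been
parametrized in the same way, and we write $m^+$ and $m^-$ for the
multiplicities belonging to corresponding triples.

Let $\chi_3(1)=64$, and let $\chi_i$ lie over $\lambda_i\in\Irr(Z)$. We may
assume $\lambda_1\lambda_2\lambda_3=1$, since otherwise $m^\pm=0$. If one
$\lambda_i$ is trivial, the other two are equal. Then $m^+=m^-$, because
$W_\lambda^2$ is a function on $\Gamma^\pm/Z$ which does not depend on the
sign.

So let the $\lambda_i$ be the three nontrivial characters of $Z$, and write
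$\chi_i=\beta_iW_{\lambda_i}$. Then $\beta_3(1)=4$, so $\lambda_3(z)=1$ by
Lemma~\ref{odd}. By Lemma~\ref{gamma}, the mean of
$W_{\lambda_1}W_{\lambda_2}W_{\lambda_3}$ on the fiber of $\Gamma^\pm$ over $x$
is $4\cdot16^3/2^{10}=16$ for $x=0$, and $64\cdot(\pm4)^3/2^{10}=\pm4$ for
$x\ne0$. With $n$ defined by \eqref{ndef}, it follows that
\[ m^\pm=16\,n(0)\pm4\sum_{x\ne0}n(x). \]

Suppose that $\beta_1$ or $\beta_2$ is one of the $\chi_\eta$, $\psi_\eta$.
Then $n$ vanishes outside $\delta(M)=\{0,x_0\}$. Fix $\xi_0\in\Irr(X)$ with
$\xi_0(x_0)=-1$. Multiplying $\beta_3$ by $\xi_0\circ\delta$ permutes the
triples of this sort and interchanges $m^+$ and $m^-$. So these triples
contribute equally to the two counts.

Lemma~\ref{triple} applies to all remaining triples. It shows that $(m^+,m^-)$
is $(0,0)$ if $n=0$, is $(3,5)$ if $\xi\ne1$, and is $(7,1)$ if $\xi=1$. The
last case occurs, and this completes the proof.
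\end{proof}

Extension of scalars gives:

\begin{cor}
There are finite solvable groups $G$ and $G'$ with different character tables
such that $\Cl{S}{G}\cong\Cl{S}{G'}$ as $S$-algebras for every commutative ring
$S$.
\end{cor}

\begin{rem}
The groups $G^+$ and $G^-$ have the same character degrees, counted with
multiplicity, although by fact (c) of Section~\ref{Sec:Generals} no isomorphism
$\Cl{\ZZ}{G^+}\to\Cl{\ZZ}{G^-}$ preserves degrees. We do not know whether the
ring $\Cl{\ZZ}{G}$ always determines the multiset of character degrees of $G$.
\end{rem}

\end{document}
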